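\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Absence of an entropy threshold for magnetic order: exact results for frustrated pyrochlore and garnet antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been proposed that a geometrically frustrated magnet orders only if at least $1/4-1/3$ of its magnetic entropy is released at its $\lambda$ transition. We prove that no positive threshold exists, even among nearest-neighbour Ising antiferromagnets whose exchange constants are equal to any prescribed accuracy. For the pyrochlore lattice in the limit of weak orthorhombic strain we obtain the released fraction in closed form. It takes every value in $(0,1/4]$. For the garnet lattice every fraction between $0$ and $1/3$ is approached. For the same systems we derive a necessary condition for order which involves a single triangle or tetrahedron, and which becomes exact for the weakly strained pyrochlore.
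\end{abstract}

\maketitle

The entropy which a magnet still holds on reaching its transition temperature $T_\lambda$ is readily obtained from the specific heat, and it has long served to classify magnetic compounds \cite{deJongh}. It is a large part of the total in ordinary three-dimensional magnets. It is small in crystals made of weakly coupled chains, whose exchange constants differ by orders of magnitude.

Geometrical frustration also reduces this entropy, and does so with bonds of equal strength. The standard examples are the pyrochlore lattice of corner-sharing tetrahedra and the garnet lattice, which consists of two networks of corner-sharing triangles. Dalmas de R\'eotier \emph{et al.} \cite{Dalmas} saw no order in Yb$_3$Ga$_5$O$_{12}$ by muon spin relaxation. After comparing six compounds, they suggested that order requires at least $1/4-1/3$ of the entropy to be released at $T_\lambda$.

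The experimental situation has since changed. The two compounds counted as disordered both release about 20\%. Ferromagnetic order has been observed in samples of the first, Yb$_2$Ti$_2$O$_7$ \cite{Yasui}, and Raymond \emph{et al.} have found magnetic Bragg peaks in Yb$_3$Ga$_5$O$_{12}$ itself \cite{Raymond}. The proposed value is therefore too high. A list of compounds cannot tell, however, whether a smaller threshold survives.

On the theoretical side, a tetragonally strained Ising pyrochlore with infinite exchange is Slater's model of KH$_2$PO$_4$. Slater's approximate solution gives a jump of one quarter of the entropy \cite{Slater}. The square-lattice version is solved for all vertex weights \cite{Lieb}. In three dimensions Nagle proved that the entropy is discontinuous \cite{Nagle}, and Jaubert \emph{et al.} found an SU(2) symmetry of the transfer matrix at the transition \cite{Jaubert}. The entropy of strained frustrated magnets has recently been studied through the elastocaloric effect \cite{Andrade}. For the Ising garnet with equal bonds, simulations show no transition \cite{Yoshioka}, in agreement with theorems on the zeros of the partition function \cite{Bencs}.

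In this letter we show that the best possible threshold is zero on both lattices. We consider
\begin{equation}
H=\sum_{\langle ij\rangle}J_{ij}s_is_j,\qquad s_i=\pm1,
\end{equation}
with periodic nearest-neighbour couplings $J_{ij}>0$. We set $k_{\rm B}=1$ and $\beta=1/T$. The entropy per spin divided by $\ln2$ is written $\sigma(T)$. Where it jumps, our bounds hold for both limits. We put $h(x)=-x\log_2x-(1-x)\log_2(1-x)$.

The system is called \emph{paramagnetic} at $T$ if two conditions hold. The free energy is analytic there in the temperature and in any weak periodic field. Also, for periodic samples of $N$ spins, $\langle(\sum_iu_is_i)^2\rangle=O(N)$ uniformly in real $|u_i|\le1$, which excludes a Bragg peak at any wavevector. The system is called \emph{ordered} if some Gibbs state has $|\langle s_i\rangle|\ge1/2$, with the signs of a periodic ground state, on at least two thirds of the sites.

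For the pyrochlore, let the bonds perpendicular to $z$, $x$ and $y$ have strengths $J$, $J+D$ and $J+D'$, with $D,D'>0$. This is the pattern allowed by a uniform orthorhombic strain along the cubic axes. Put $b=e^{-4\beta D}$ and $c=e^{-4\beta D'}$. Let $T_*$ be the temperature at which $b+c=1$, and $b_*$ the value of $b$ there. We shall prove two statements.

(I) \emph{For any $D,D',\gamma>0$ there are $T_1<T_*<T_2$, with $T_2-T_1<\gamma T_*$, such that the following holds for all large enough $J$. The pyrochlore is ordered for all $T\le T_1$ and paramagnetic for all $T\ge T_2$, and}
\begin{equation}
\sigma(T_1)<\gamma,\qquad \left|\sigma(T_2)-\tfrac14h(b_*)\right|<\gamma .
\label{main}
\end{equation}

(II) \emph{For any $f\in[0,1/3]$ and $\gamma>0$ there are periodic couplings on the garnet lattice, with $\max J_{ij}<(1+\gamma)\min J_{ij}$, and temperatures $T_1<T_2$, with the following properties. The garnet is ordered for all $T\le T_1$ and paramagnetic for all $T\ge T_2$, and $|\sigma(T)-f|<\gamma$ throughout $[T_1,T_2]$.}

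These models have two ground states per connected network and no residual entropy. No transition occurs above $T_2$. The expression $h(b_*)/4$ coincides with the known square-lattice value \cite{Lieb}, and with Slater's when $D=D'$. What is new in (I) is its proof in three dimensions for all $D$ and $D'$, together with the control of both phases at finite $J$.

We first derive a condition for paramagnetism. Call a triangle or a tetrahedron a unit. Each spin belongs to two units. For a unit $u$ define
\begin{equation}
P_u(y)=\Big\langle\prod_{i\in u}(1+y_is_i)\Big\rangle_u ,
\end{equation}
where the thermal average is that of the isolated unit.

(P) \emph{Suppose there are periodic radii $r_{u,i}>0$, with $r_{u,i}r_{u',i}=1$ for the two units sharing each spin $i$, such that $P_u(y)\ne0$ for all complex $|y_i|\le r_{u,i}$. Then the system is paramagnetic.}

The proof uses the contraction of Asano and Ruelle \cite{Asano}, which has been applied to related models in Refs.~\cite{Guo,Bencs}. The Boltzmann weight of $u$ is proportional to $P_u(s)$. Hence the partition function $\mathcal Z$ is proportional to the uniform average of $\prod_uP_u(s)$ over all spins. Give each unit its own variables, so that the product has no zero on the product of the discs. Averaging over one spin replaces $a_0+a_1y+a_2y'+a_3yy'$ by $a_0+a_3$. With $y=rw$ and $y'=w/r$, the former is a quadratic in $w$ with no root in $|w|\le1$. Thus $|a_3|<|a_0|$, and $a_0+a_3\neq0$. Repeating this for every spin gives $\mathcal Z\ne0$.

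The discs are compact and there are finitely many kinds of unit. The argument therefore survives small complex changes of $\beta$ and small complex fields, in a neighbourhood independent of $N$. There $N^{-1}\ln\mathcal Z$ is analytic with real part bounded above, and so is locally uniformly bounded. Vitali's theorem gives the analyticity of the limit. Cauchy's estimate for the second derivative in a field proportional to $u_i$ bounds the fluctuations. This proves (P).

Write $q_{ij}=\langle s_is_j\rangle_u$. For a triangle, $P_u=1+\sum q_{ij}y_iy_j$. If all $q_{ij}\le0$, then $\sum|q_{ij}|=1-P_u(1,1,1)<1$, so radii equal to 1 are admissible.

The same is true of a tetrahedron whose opposite bonds are equal. Let $a,b,c$ be the weights of its three two-up two-down doublets, $v$ that of the three-one states, and $d$ that of the two uniform states. With $p=y_1y_2y_3y_4$, expansion gives
\begin{align}
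P_u\propto{}&4v(1-p)+4d(1+p)\nonumber\\
&+\sum_{ij|kl}\alpha_{ij}(1-y_iy_j)(1-y_ky_l).
\label{tetra}
\end{align}
The sum runs over the three pairings. The $\alpha_{ij}$ are $b+c-a-d$ and its permutations in $a,b,c$, and are positive multiples of $-q_{ij}$. Suppose they are nonnegative and $|y_i|\le1$. If $p\neq1$, divide Eq.~(\ref{tetra}) by $1-p$. The first term becomes $4v>0$. The others have nonnegative real parts, because ${\rm Re}\,[(1+w)/(1-w)]\ge0$ for $|w|\le1$ and
\[
\frac{2(1-ww')}{(1-w)(1-w')}=\frac{1+w}{1-w}+\frac{1+w'}{1-w'} .
\]
If $p=1$, the right side of Eq.~(\ref{tetra}) is $8d+\sum\alpha_{ij}|1-y_iy_j|^2>0$.

Therefore \emph{order is impossible unless two spins of some isolated unit are positively correlated.} This holds for any periodic couplings on the garnet, and on the pyrochlore when opposite bonds are equal.

For the model in (I) we normalise $a=1$. Then $b$ and $c$ are as above, $v=e^{-2\beta(J+D+D')}$ and $d=bc\,e^{-8\beta J}$. Two of the $\alpha_{ij}$ are always nonnegative. The third is so if
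\begin{equation}
(e^{4\beta D}-1)(e^{4\beta D'}-1)\le1-e^{-8\beta J}.
\label{para}
\end{equation}
The left side is convex in $\beta$, the right side is concave, and both vanish at $\beta=0$. If Eq.~(\ref{para}) holds at one temperature, it thus holds at all higher ones. The left side equals 1 at $T_*$. Hence, for any $T_2>T_*$ and large $J$, the pyrochlore is paramagnetic for all $T\ge T_2$.

We next need a condition for order. The tetrahedra are the vertices of a diamond lattice, each with two lower and two upper spins along $z$. In the ground state the spins are equal within each (001) plane and alternate between planes. Let $\tau_i=\pm1$ be the spin relative to this state. The weight of a vertex is a matrix from the lower to the upper pair. In the basis $++,+-,-+,--$ it reads
\begin{equation}
G=G^0(b,c)+E,\quad
G^0(b,c)=\begin{pmatrix}1&0&0&0\\0&b&c&0\\0&c&b&0\\0&0&0&1\end{pmatrix}.
\label{gate}
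\end{equation}
The matrix $E$ is invariant under spin reversal and vanishes when the four $\tau_i$ are equal. Its elements lie between 0 and $\eta$, where here $\eta=e^{-2\beta J}$. The operator norms satisfy $\|G^0\|=\max(1,b+c)$ and $\|E\|\le4\eta$.

This choice of basis matches each lower spin with an upper one, and so strings the spins into lines. If $L$ lines cross a finite region, each $G$ acts on two factors of $(\mathbb C^2)^{\otimes L}$. The partition function with given boundary spins is a matrix element of the product of the $G$, each vertex acting after those which feed it. It is therefore at most $\prod\|G\|$. Summing over the boundary spins contributes only a surface term to the free energy.

(O) \emph{There are absolute constants $c_0,C_0>0$ with the following property. Let every vertex have the form (\ref{gate}), with its own $b,c\ge0$ and $E$. Suppose that $b+c\le\theta$, where $1/2\le\theta<1$, and that $\eta\le c_0(1-\theta)^8$. Then, with plus boundary conditions,}
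\begin{equation}
{\rm Prob}(\tau_i=-1)\le C_0\sqrt\eta\,(1-\theta)^{-4}\le1/4 .
\label{order}
\end{equation}

Since $\theta$ may be close to 1, contours cannot be counted one at a time. We sum them in groups, in the spirit of Kennedy's treatment of the anisotropic Heisenberg ferromagnet \cite{Kennedy}.

Call a vertex excited if its four $\tau_i$ are not all equal. We take the configurations which are plus far away and whose excited vertices lie in a large box. Link two excited vertices if they lie on a common hexagon. A contour $\Gamma$ is a connected component for these links, together with its broken bonds, i.e.\ the pairs with $\tau_i\ne\tau_j$ within its vertices.

The broken bonds of one contour meet each triangle and each hexagon of the pyrochlore graph an even number of times. These cycles generate all cycles, being the faces of a tiling of space by tetrahedra and truncated tetrahedra. So there is a unique configuration $\tau^\Gamma$, plus far away, whose only contour is $\Gamma$. We have $\tau=\prod_\Gamma\tau^\Gamma$, and the weight $W$ factorises accordingly. Multiplication by $\tau^\Gamma$ erases $\Gamma$, which thus has probability at most $W(\tau^\Gamma)$. If $\tau_i=-1$, then $\tau_i^\Gamma=-1$ for some $\Gamma$.

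Let such a contour have $n$ vertices, and let $C$ denote absolute constants. The contour lies within a distance $Cn$ of $i$. A walk around a spanning tree visits all of it in fewer than $2n$ steps of bounded length. Divide space into cubes of side $\ell$, and record the cube occupied by the walk every $\ell$ steps. There are at most $m=2n/\ell+1$ records, with $Cn^3$ choices for the first and $C$ for each later one. The records determine a set $U\supset\Gamma$ of at most $Cm\ell^3$ vertices.

For fixed $U$, replace $G$ inside $U$ by
\[
\widetilde G=G^0(b/\theta,c/\theta)+E/(\theta\sqrt\eta),
\]
and outside $U$ by the projector $G^0(0,0)$. At an excited vertex the element of $G$ is at most $\theta$ times that of $\widetilde G$. Moreover, a highest minus spin of $\tau^\Gamma$ enters a vertex with two plus spins above. Only $E$ contributes there, which gives a further factor $\sqrt\eta$. The total weight of these contours is thus at most
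\[
\sqrt\eta\,\theta^n\prod\|\widetilde G\|\le\sqrt\eta\,\theta^n(1+8\sqrt\eta)^{|U|}.
\]
Summing over the records and over $n$, we bound ${\rm Prob}(\tau_i=-1)$ by
\[
C\sqrt\eta\sum_{n\ge1}n^3\theta^n
\exp\!\big[C(2n/\ell+1)(1+\ell^3\sqrt\eta)\big].
\]
Choose $\ell=\lceil8C/(1-\theta)\rceil$. For small $c_0$ we have $\ell^3\sqrt\eta\le1$, so the exponent is at most $n(1-\theta)/2+2C$. Since $\theta^n\le e^{-n(1-\theta)}$, Eq.~(\ref{order}) follows.

For any $T_1<T_*$, the sum $b+c$ stays below a fixed $\theta<1$ for $T\le T_1$, and $\eta\le e^{-2J/T_1}$. For large $J$ the pyrochlore is therefore ordered throughout this range, with an almost saturated moment.

It remains to compute its entropy. Let $g_J(\beta)$ be the limit of $\ln\mathcal Z$ per vertex with the weights (\ref{gate}). There are two spins per vertex, so
\[
\sigma=(g_J-\beta g_J')/(2\ln2).
\]
As $J\to\infty$, the convex functions $g_J\ge0$ decrease to a convex limit $g$. We now write $\theta=b+c$. For $T\le T_*$ the norm bound gives $g_J\le\ln(1+4\eta)$, and hence $g=0$.

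For $T>T_*$ we use
\[
G^0=\theta^{-1}(b+c\,\Pi)\,\theta^{Q},
\]
where $\Pi$ exchanges the two spins and $Q$ projects on the antiparallel pairs. The first factor describes an exchange made with probability $c/\theta$. Drop $E$, and let the spins entering the sample be independent and uniformly distributed. Whatever exchanges are made, the pair at each vertex is antiparallel with probability $1/2$. Jensen's inequality gives
\begin{equation}
g\ge\tfrac12\ln\theta .
\label{lower}
\end{equation}

For the opposite bound, group the layers of vertices in consecutive pairs. Each pair consists of zigzag chains along a $\langle110\rangle$ direction. Cut these into segments of $n$ vertices, with $n$ even. Each segment feeds its neighbour on one side only, so whole segments can be applied one after another. Hence $g\le n^{-1}\ln\|M\|$, where $M$ is the product of the $n$ matrices $G^0$ of a segment. It acts on $n+1$ lines.

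At $T_*$ each factor is $b_*+(1-b_*)\Pi$. It equals 1 on the triplet and has modulus below 1 on the singlet. Thus $\|M\psi\|=\|\psi\|$ only if $\psi$ is invariant under all $n$ exchanges. These connect the $n+1$ lines and generate all their permutations. The largest eigenvalue of $M^{\rm T}M$ is therefore 1, and its eigenspace consists of the totally symmetric states, as expected from the symmetry found in Ref.~\cite{Jaubert}.

On these states $G^0$ acts as $1+(\theta-1)Q$. The projector $Q$ conserves the number $j$ of minus spins, and its expectation value in the symmetric state is
\[
\frac{2j(n+1-j)}{n(n+1)}\le\frac{n+1}{2n}.
\]
Degenerate perturbation theory for the finite matrix $M^{\rm T}M$ now yields, for $\beta$ slightly below $\beta_*=1/T_*$,
\begin{equation}
g\le\frac{n+1}{2n}(\theta-1)+C_n(\beta_*-\beta)^2 .
\label{upper}
\end{equation}

As $n$ is arbitrary, Eqs.~(\ref{lower}) and (\ref{upper}) show that the left derivative of $g$ at $\beta_*$ is exactly $\theta'(\beta_*)/2$. Since $\beta\theta'=b\ln b+c\ln c$, the limiting fraction is $h(b_*)/4$ just above $T_*$ and zero below. The one-sided derivatives of $g_J$ have all their limit points between those of $g$, by convexity. Choosing first $T_1$ and $T_2$ close to $T_*$, and then $J$ large, we obtain Eq.~(\ref{main}). This completes the proof of (I).

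We now consider the garnet. Its two networks are uncoupled, so it is enough to treat one. Each triangle contains three sites $X,Y,Z$, named after their local cubic axes. In units of one eighth of the cell edge, one triangle is $X=(1,0,2)$, $Y=(2,1,0)$, $Z=(0,2,1)$. A half-turn about the local axis of a site gives the other triangle through it.

Regard the two triangles sharing a $Z$ site as a vertex. It has two lower and two upper spins. The neighbouring vertices lie at $(0,\pm4,2)$ and $(\pm4,0,-2)$ from it, or at the opposite vectors. They again form a diamond lattice, and the lines are now helices of $X$ and $Y$ sites.

Give the bond opposite to site $k$ in a triangle the strength $J+D_k$. Up to a common factor, the doublet in which $s_k$ is opposite to the other two spins has weight $w_k=e^{-2\beta D_k}$. The uniform doublet has weight $w_0=w_Xw_Yw_Z\,e^{-4\beta J}$. With $\Sigma$ the sum of these four weights,
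\begin{equation}
\Sigma\,q_{ij}=w_0+w_k-w_i-w_j .
\label{q}
\end{equation}

All closed rings of triangles in the garnet have even length. The triangles thus fall into two classes $A$ and $B$, and each site belongs to one triangle of each. Fix $J\ge D>0$ and a small $\kappa>0$. Put $t=2\beta D$, $\epsilon=e^{-t}$ and $\nu=e^{-\kappa t}$, and choose the $D_k$ so that
\begin{equation}
(w_X,w_Y,w_Z)=\begin{cases}(1,\mu,\epsilon)&\text{on }A,\\ (1,\nu,\epsilon^7)&\text{on }B.\end{cases}
\label{garnet}
\end{equation}
We take $\mu=\nu$ on a periodic set containing a fraction $x$ of the $A$ triangles, and $\mu=\epsilon$ on the others. All couplings lie between $J$ and $J+7D$. The estimates below are uniform in $J\ge D$.

Let us show that this system is paramagnetic for $t\le t_2=\frac13\ln(1/\kappa)$. By Eq.~(\ref{q}), $q_{XY}$ and $q_{XZ}$ are never positive, and $q_{YZ}\le0$ if
\begin{equation}
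(w_Y^{-1}-1)(w_Z^{-1}-1)\le1-e^{-2tJ/D}.
\label{para2}
\end{equation}
At $t=1/2$ and for small $\kappa$, the left side is below $1/2$ on every triangle, while the right side exceeds $1/2$. By convexity, as for Eq.~(\ref{para}), condition (P) holds for all $t\le1/2$.

For $1/2\le t\le t_2$ we use unequal radii. Give $X$ and $Y$ the radius $r$, and $Z$ the radius $\rho$. By Eq.~(\ref{q}),
\[
\Sigma\,(|q_{XZ}|+|q_{YZ}|)=2\max(1-w_Y,w_Z-w_0).
\]
Since $w_0>0$, we have $\sum|q_{ij}|r_ir_j<1$ provided that
\begin{align}
(1+w_Y-w_Z)r^2&+2r\rho\max(1-w_Y,w_Z)\nonumber\\
&\le1+w_Y+w_Z .
\label{radii}
\end{align}
On $A$ take $r^2=1+\epsilon/2$ and $r\rho=\epsilon/2$. The first term is then at most $1+\mu$ and the second at most $\epsilon$, as required. On $B$ take the reciprocal radii, for which $r^2\le1-\epsilon/3$ and $r\rho=2/\epsilon$. Equation (\ref{radii}) then holds if
\[
\max(1-\nu,\epsilon^7)\le\epsilon^2/12 .
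\]
This is true because $\epsilon^5\le e^{-5/2}<1/12$, and because $1-\nu\le\kappa t_2\le\kappa^{2/3}/12\le\epsilon^2/12$ for small $\kappa$. Thus (P) applies up to $t_2$.

To establish order, set $\tau_X=-s_X$, $\tau_Y=s_Y$ and $\tau_Z=s_Z$. A triangle has weight 1 if its three $\tau$ agree, $w_Y$ if only $\tau_Z$ differs, and at most $\epsilon$ otherwise. Summing over the $Z$ spin gives the vertex matrix
\begin{equation}
(1+\mu\nu)\left[G^0\!\left(\frac{\mu+\nu}{1+\mu\nu},0\right)+E\right],
\label{gate2}
\end{equation}
where the elements of $(1+\mu\nu)E$ are at most $2\epsilon$. For $t\ge1$,
\[
1-\frac{\mu+\nu}{1+\mu\nu}=\frac{(1-\mu)(1-\nu)}{1+\mu\nu}\ge\frac{\kappa^2}{8}.
\]
Let $t_1=17\ln(1/\kappa)$. For all $t\ge t_1$ and small $\kappa$ we have $2\epsilon\le c_0(\kappa^2/8)^8$. By (O), the $X$ and $Y$ spins are ordered.

For the entropy, let $g(t)$ now be $\ln\mathcal Z$ per vertex with the weights (\ref{garnet}). Fixing all $\tau_X=\tau_Y=1$ gives a lower bound, and the norm of (\ref{gate2}) gives an upper bound:
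\[
x\ln(1+\nu^2)\le g\le x\ln(2+8\epsilon)+(1-x)\ln(1+9\epsilon).
\]
As $\kappa\to0$, both tend to $x\ln2$, uniformly for $t_2/2\le t\le t_1$. Because $g$ is convex and nonincreasing,
\[
0\le-tg'(t)\le2[g(t/2)-g(t)]\to0
\]
on $[t_2,t_1]$. With three spins per vertex, $\sigma=(g-tg')/(3\ln2)$ tends to $x/3$ on this whole interval. We take a rational $x$ close to $3f$, then $\kappa$ small and $J>7D/\gamma$, and set $T_{1,2}=2D/t_{1,2}$. This completes the proof of (II).

The case $f=0$ corresponds to $x=0$ and needs no enlargement of the cubic cell. The value $1/3$ is also reached under a uniform orthorhombic strain, with weights $(1,\nu,\epsilon)$ on every triangle. In that case Eq.~(\ref{para2}) holds up to $t_2$, and the rest of the proof is unchanged.

We can now compare these results with the empirical rule. On the weakly strained pyrochlore, $1/4$ is the largest fraction that can be released, and it is reached only for $D=D'$. Every $D\ne D'$ gives an ordered magnet which the rule forbids. A ratio $D'/D\simeq5$ gives 20\%, and the fraction tends to zero as the ratio grows. The local condition (\ref{para}), in contrast, locates the transition exactly as $J\to\infty$, for every ratio.

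Frustration is essential to these conclusions. Suppose all bonds are made ferromagnetic, with strengths within a factor of two of the largest one, $J_{\rm m}$. The ordinary Peierls argument then gives order below a fixed multiple of $J_{\rm m}$. The entropy per spin is at least that of one spin given all the others, so $\sigma(T)\ge h(1/(1+e^{12J_{\rm m}/T}))$. A positive threshold therefore does exist for these ferromagnets. In the antiferromagnet, large couplings cancel within each unit, and an arbitrarily small relative distortion can leave almost independent chains.

Our results concern Ising doublets with weakly broken cubic symmetry. They are not a model of the nearly isotropic, dipolar moments of Yb$_3$Ga$_5$O$_{12}$, and they do not determine the order of the transition at finite $J$.

In conclusion, the entropy released at the ordering transition of a geometrically frustrated antiferromagnet has no positive lower bound, however nearly equal its exchange constants are. The whole range below $1/4$ occurs on the pyrochlore lattice, and the whole range below $1/3$ on the garnet lattice. A small entropy at $T_\lambda$ is therefore, by itself, no ground for excluding magnetic order.

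\end{document}
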